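\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hscale=0.72,vscale=0.8]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\op}{\overline{\pi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Vir}{Vir}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
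\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title{Positive Energy Representations of Local Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\g$ be the space of compactly supported sections of a vector bundle, with an arbitrary bidifferential Lie bracket that is invariant under a flow. We study the factorial projective unitary representations of $\g$ that have positive energy or are thermal. Away from the fixed points of the flow, such a representation is a generalized free field outside the closure of a set of isolated flow lines. Along each of these lines, its commutator algebra is built from Virasoro and Kac--Moody algebras. In this sense the latter have no analogues in higher dimensions. On the way we prove that the leading Schwinger terms are scalars, and that they bound the structure constants.
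\end{abstract}

\section{Introduction}

The Virasoro algebra and the affine Kac--Moody algebras have local brackets, and they have unitary representations of positive energy. Whether any symmetry in higher dimensions shares both features has so far been decided one Lie algebra at a time. Janssens and Neeb \cite{JNe24} proved that positive energy representations of gauge groups with semisimple fibre are localized on flow lines. Motivated by asymptotic symmetries in general relativity, Janssens and Niestijl \cite{JNi} proved that $\mathrm{Diff}_c(M)_0$ acts trivially if $\dim M>1$, and raised the problem of singling out the groups that do have such representations. Both proofs rest on a computation of the second cohomology. More recently, Janssens and Wang \cite{JW} found a nontrivial local cocycle for the loop group of the area-preserving diffeomorphisms of $S^2$, and proposed this group as a symmetry of quantum field theory in $2+1$ dimensions.

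Here we treat all local Lie algebras at once. We assume nothing about their structure or their cohomology.

\subsubsection*{Local Lie algebras and Hadamard representations}

A \emph{local Lie algebra} \cite{Ki} is the space $\g=\Gamma_c(E)$ of compactly supported sections of a real vector bundle $E\to M$ of finite rank, with a Lie bracket given by a bidifferential operator. Examples are vector fields, gauge algebras, Lie algebroids, Poisson and Jacobi brackets, and their local extensions by tensor fields. Time evolution is a smooth flow $\alpha$ of bundle automorphisms that preserves the bracket and covers the flow of a vector field $\upsilon$. Each point with $\upsilon\neq0$ lies in a \emph{flow box} $I\times U$, on which $\alpha$ is translation along the interval $I$.

We consider projective unitary representations $\op$ that satisfy a microlocal spectrum condition, and call them \emph{Hadamard} (Definition~\ref{def:had}). Smooth positive energy representations and smooth KMS representations of a Lie group with Lie algebra $\g$ are of this kind. If they are factorial, they are moreover \emph{primary}, which means that central fields are scalar (Proposition~\ref{prop:groups}).

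For an open set $O\subseteq M$, let $\g(O)$ be the ideal of sections supported in $O$. The \emph{interacting support} $S$ of $\op$ is the complement of the union of all $O$ with $[\g(O),\g]\subseteq\ker\op$. Outside $S$ all commutators are scalars, so that the representation is a generalized free field there. By a \emph{Virasoro--Kac--Moody algebra} over $I$ we mean a Lie algebra
\[
\fv(I)=C_c^\infty(I,\fk_0)\oplus\bigoplus_{j=1}^m\big(C_c^\infty(I,\fk_j)\rtimes\X_c(I)\big),\qquad m\geq0.
\]
Here the $\fk_j$ are finite-dimensional compact Lie algebras, possibly zero, $\fk_0$ is semisimple, and $\X_c(I)$ denotes the compactly supported vector fields. The central extensions appear when $\op$ is lifted.

\subsubsection*{The main result and its consequences}

\begin{theoremA}
Let $\op$ be a primary Hadamard representation of a local Lie algebra $\g$, and let $I\times U$ be a flow box.
\begin{enumerate}
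\item We have $S\cap(I\times U)=I\times S_0$, and the isolated points of $S_0$ are dense in $S_0$.
\item Every isolated point $y_0\in S_0$ has a neighbourhood $O$ such that the commutator algebra of $\op(\g(I\times O))$ is a Virasoro--Kac--Moody algebra over $I$. For $\xi\in\g(I\times O)$, the class of $\op(\xi)$ modulo the centre depends only on a finite jet of $\xi$ along $I\times\{y_0\}$.
\end{enumerate}
\end{theoremA}

In particular, a primary Hadamard representation that is covariant under a transitive group in dimension at least two is a generalized free field (Corollary~\ref{cor:nogo}). This contains the positive energy case of \cite[Thm.~A]{JNi}. It also shows that the group of \cite{JW} has no nontrivial smooth representations of positive energy, despite its cocycle (Corollary~\ref{cor:JW}).

For perfect algebras in equilibrium, the description is complete. Ground states and KMS vectors are examples of the \emph{passive} vectors in the following statement.

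\begin{theoremB}
Suppose in addition that $\g(\mathcal B)$ is perfect for every flow box $\mathcal B$, and that $\op$ has a passive vector. Then $S$ meets $\{\upsilon\neq0\}$ in a closed one-dimensional submanifold of that set. On $\{\upsilon\neq0\}$, the representation factors through jets of locally finite order along $S$, and locally along $S$ its image is a Virasoro--Kac--Moody algebra.
\end{theoremB}

Some hypothesis is needed here. For the bracket $y[\xi,\eta]$ on $C_c^\infty(\R^2,\mathfrak{su}(2))$, a tensor product of vacuum representations on the lines $y=2^{-n}$ has accumulating lines. We do not prove Theorem~B without a passive vector; for gauge algebras that case is in \cite{JNe24}. We also say nothing about fixed points of the flow, or about the weaker generalized positive energy condition of \cite{JNi}.

\subsubsection*{Schwinger terms and weights}

A flow box turns $\g$ into a Lie conformal algebra, usually of infinite rank. The high-frequency growth of the fields defines a weight filtration on it. Our technical result, Theorem~C in Section~\ref{sec:weights}, says that the most singular term of each commutator is a scalar, and so defines an inner product. To leading order the bracket is that of fields of weights one and two, and its structure constants are bounded in terms of this inner product. These bounds make the interaction discrete in the transverse directions.

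\subsubsection*{Outline and further references}

Section~\ref{sec:prel} sets up fields and weights. Section~\ref{sec:loc} derives Theorems A and B from Theorem~C, which is proved in Section~\ref{sec:C}. The appendix contains two analytic arguments.

Fields with linear commutators go back to Greenberg \cite{Gr}. Baumann \cite{Ba} excluded interacting ones for a single relativistic scalar field in dimension at least three. He allows nonlocal structure functions, so neither result contains the other. Semisimple local brackets with constant coefficients were classified algebraically in \cite{DK,BDK}, and we use \cite{DK} after the rank has been shown to be finite.

Several ideas are adapted from elsewhere. Lemma~\ref{lem:order} is modelled on the Coleman--Mandula argument \cite{CM}, and Lemma~\ref{lem:schwinger} on the theorem of Epstein, Glaser and Jaffe \cite{EGJ}. The vector of negative norm in Section~\ref{sec:bounds} comes from the determinant of Gomes \cite{Go}, and it replaces the integrality of the level used in \cite{JNe24}. That equilibrium implies a microlocal spectrum condition is due to Sahlmann and Verch \cite{SV}.

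\section{Preliminaries}\label{sec:prel}

\subsection{Hadamard representations}

A flow box $\mathcal B=I\times U$ comes with coordinates $(t,y)$ in which $\upsilon=\partial_t$, and with a trivialization of $E$ in which $\alpha$ is translation in $t$. We take $0\in I$, and require that these data extend to a neighbourhood of the compact closure of $\mathcal B$. Write $e_p(t)=e^{ipt}$.

For a complex pre-Hilbert space $\cD\ne0$, let $\mathfrak u(\cD)$ be the Lie algebra of skew-symmetric operators $\cD\to\cD$. Inner products are antilinear in the first slot, and representations are extended complex linearly.

\begin{definition}\label{def:had}
Let $\mathsf U_s$ be a unitary one-parameter group on $\cD$. A homomorphism $\op:\g\to\mathfrak u(\cD)/i\R$ is \emph{Hadamard} if on each flow box $\mathcal B$ it has a linear lift $\pi:\g(\mathcal B)\to\mathfrak u(\cD)$ with the following properties.
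\begin{itemize}
\item[(H1)] For all $n$ and $\psi\in\cD$ there are $r,C$ with $\|\pi(\xi_1)\cdots\pi(\xi_n)\psi\|\leq C\prod_j\|\xi_j\|_{C^r}$.
\item[(H2)] $\mathsf U_s\pi(\xi)\mathsf U_s^{-1}=\pi(\alpha_s\xi)$ as long as the support of $\xi$ does not leave $\mathcal B$ under the flow.
\item[(H3)] $\|\pi(e_p\xi)\psi\|=O(p^{-\infty})$ as $p\to+\infty$, for all $\xi$ and $\psi$.
\end{itemize}
It is \emph{primary} if every operator lifting an element of $\op(\g)$ that commutes with all such operators is scalar. A unit vector $\Omega\in\cD$ is \emph{passive} if it is fixed by $\mathsf U_s$ and, on each flow box, the symmetric form
\[
\cE(\xi,\eta)=\tfrac1{2i}\la\Omega,[\pi(\xi),\pi(\partial_t\eta)]\Omega\ra
\]
is positive semidefinite.
\end{definition}

Let $G$ be a connected locally convex Lie group with Lie algebra $\g$ and an exponential function, and suppose that $\alpha$ integrates to a smooth action on $G$. A smooth projective unitary representation of $G\rtimes\R$ lifts to a smooth unitary representation of a central extension \cite{JNe19}. Let $e^{isH}$ implement $\alpha_s$, and let $\mathcal N$ be the von Neumann algebra generated by the lift of $G$.

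\begin{proposition}\label{prop:groups}
Suppose that
\begin{itemize}
\item[(a)] $H\geq0$, or
\item[(b)] $\mathcal N$ has a smooth cyclic and separating unit vector $\Omega$ with modular operator $e^{-\beta H}$, where $\beta>0$.
\end{itemize}
Then the derived representation is Hadamard on a dense domain. It is primary if $\mathcal N$ is a factor. The vector $\Omega$ in (b) is passive, and so is any smooth unit vector in $\ker H$ in (a).
\end{proposition}

The proof is in Appendix~\ref{app:groups}. A factorial representation that is smoothly-KMS in the sense of \cite{JNi} has the same kernel as its GNS representation, which is of type (b).

\subsection{Fields}

Fix a primary Hadamard representation, a flow box and a lift $\pi$. Let $V$ be the space of $t$-independent sections with compact support in $U$, and let $L=\R[\partial]\otimes V$. For $x=\sum\partial^kv_k\in L$ and a function $f(t)$, put $x_f=\sum(-1)^kf^{(k)}v_k$. The bracket has order at most some $n_0$, and its coefficients do not depend on $t$. So it defines products $x_{(j)}z\in L$ by
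\[
[x_f,z_g]=\sum_j\tfrac1{j!}(x_{(j)}z)_{f^{(j)}g}.
\]
With $[x_\lm z]=\sum_j\lm^jx_{(j)}z/j!$, the space $L$ is a Lie conformal algebra \cite{Ka}:
\begin{gather}
[\partial x_\lm z]=-\lm[x_\lm z],\qquad[x_\lm\partial z]=(\lm+\partial)[x_\lm z],\qquad[z_\lm x]=-[x_{-\lm-\partial}z],\notag\\
[x_\lm[z_\mu b]]=[[x_\lm z]_{\lm+\mu}b]+[z_\mu[x_\lm b]].\label{eq:jac}
\end{gather}
Subalgebras and ideals are always $\R[\partial]$-submodules. If $\zeta=1$ near the support of $f$, then
\begin{equation}\label{eq:inv}
(x_{(j)}z)_f=\sum_k\tbinom jk\,[x_{t^k\zeta},z_{(-t)^{j-k}f}].
\end{equation}

The \emph{field} of $x$ is $x(f)=\pi(x_f)$ for $f\in C_c^\infty(I)$. By (H2), a scalar-valued field is a real multiple of $\one(f)=i\int f$. Let $\fL$ be the quotient of $L$ by the ideal of elements with scalar field, and let $F=[\fL,\fL]$. Let $\widehat F$ be the span of $\one$ and the fields of $[L,L]$, so that $F=\widehat F/\R\one$.

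Let $b\in\widehat F$. By \eqref{eq:inv}, $b(g)$ is a scalar plus a sum of commutators of operators localized near the support of $g$. By the Jacobi identity it commutes with everything localized elsewhere. So the scalar term in $[x(f),b(g)]$ is supported on the diagonal. It has finite order by (H1) and constant coefficients by (H2). Hence
\[
[x(f),b(g)]=\sum_j\tfrac1{j!}(x_{(j)}b)(f^{(j)}g)\qquad\text{with }x_{(j)}b\in\widehat F.
\]
This defines an action of $\fL$ on $\widehat F$ by derivations. If $[x_\lm b]=0$ for all $x$, then $b(g)$ commutes with $\pi(\g(\mathcal B))$ by (H1), and with the rest of the representation by locality. Since $\op$ is primary, $b$ is then scalar.

By (H1) and (H2), $S\cap\mathcal B=I\times S_0$. Here $y\notin S_0$ if and only if the image $\fL(O)$ of the elements supported in some neighbourhood $O$ of $y$ is central in $\fL$. If $\fL(O)$ is abelian then it is central, as one sees with a cutoff function.

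Finally, let $\fp=\R[t]\otimes V$ be the Lie algebra of sections that are polynomial in $t$. It acts on $F$, with $x_{t^j}$ acting as $x_{(j)}$. We write this action as $\xi\cdot b$.

\subsection{Weights}\label{sec:weights}

For real $f,g$ and $\phi,\psi\in\cD$, condition (H3) gives
\begin{equation}\label{eq:asym}
\la x(fe_{-p})\phi,\,b(ge_{-p})\psi\ra=-\la\phi,[x(fe_p),b(ge_{-p})]\psi\ra+O(p^{-\infty}).
\end{equation}
If $[x_\lm b]\in\widehat F[\lm]$ has top term $\lm^nc$, then this commutator is a polynomial in $p$ with top term $(ip)^nc(fg)$.

If $[b_\lm b]=0$, then $b(ge_{-p})\psi$ decays rapidly. By \eqref{eq:asym}, $b$ is then central, hence scalar. For any other $b$, skew-symmetry shows that $[b_\lm b]$ has odd degree $2h-1$. We call $h=\wt b\geq1$ the \emph{weight} of $b$. Clearly $\wt\partial b=\wt b+1$. By \eqref{eq:asym}, the elements of weight at most $h$ form, together with $0$, the subspace
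\[
F_h=\{b\in F:\|b(fe_{-p})\psi\|=O(p^{h-1/2})\text{ for all }f,\psi\},\qquad F_0=0.
\]
The map $\partial$ embeds $W_h=F_h/F_{h-1}$ in $W_{h+1}$. Let $W$ be the union of the $W_h$, and write $\bar b\in W$ for the class of $b\in F_h$. For a submodule $J\subseteq F$, let $W_h^J$ consist of the classes of $J\cap F_h$, and let $W^J=\bigcup W^J_h$.

Let $b\in F_h$ and $c\in F_k$. By the Cauchy--Schwarz inequality,
\[
[b_\lm c]=(-1)^{h-1}\lm^{h+k-1}\kappa(\bar b,\bar c)+\text{lower powers of }\lm.
\]
This defines a symmetric bilinear map $\kappa:W\times W\to\widehat F$, the \emph{leading Schwinger term}. For $u\ne0$, the field $\kappa(u,u)$ is nonzero, and $-i\kappa(u,u)(f^2)\geq0$ by \eqref{eq:asym}.

\begin{lemma}\label{lem:bounded}
There is an $h_0$ with $F_h=\sum_{k\leq h-h_0}\partial^kF_{h_0}$ for $h\geq h_0$. For each $x\in\fL$ there is a $d$ with $x_{(j)}F_h\subseteq F_{h+d-j}$ for all $h,j$. One value of $d$ serves for all $x$ in $V$ and in $F_{h_0}$.
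\end{lemma}
\begin{proof}
For $x\in L$, the commutator $[x(fe_p),x(fe_{-p})]$ is a polynomial in $p$ plus a scalar cocycle of finite order. So $\|x(fe_{-p})\psi\|=O(p^n)$, where $n$ depends only on the degree of $x$ in $\partial$. The products of two elements of $V$ generate $F$, so $F=\R[\partial]F_{h_0}$ for some $h_0$. If $b_0+\partial b_1\in F_{h+1}$ with $b_0\in F_{h_0}$ and $h\geq h_0$, then $b_1\in F_h$. This proves the first claim.

By \eqref{eq:asym}, the degree of $[x_\lm b]$ is bounded for $b\in F_{h_0}$, uniformly for $x$ in $V$ or $F_{h_0}$. Dong's lemma \cite[\S3.2]{Ka} bounds the degree of $[(x_{(j)}b)_\lm c]$ in terms of the degrees of the three pairwise brackets. Choosing $c\in F_{h_0}$ with the same class as $x_{(j)}b$, we obtain a bound on $\wt x_{(j)}b$. Sesquilinearity gives the rest.
\end{proof}

We say that $\sum\lm^jc_j\in F[\lm]$ has \emph{total degree} at most $n$ if $c_j\in F_{n-j}$ for all $j$. Its \emph{leading part} is then $\sum\lm^j\partial^{n-j}\bar c_j\in W[\lm,\partial]$. We use the variables
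\[
\lm_1=\lm,\qquad\lm_2=-\lm-\partial,\qquad\lm_3=\partial.
\]

\begin{theoremC}
\leavevmode
\begin{enumerate}
\item $\kappa(u,v)=\la u,v\ra\one$ for an inner product on $W$.
\item Each $\xi\in\fp$ maps $F_h$ into $F_{h+1}$. The induced operator $\varsigma(\xi)$ on $W$, its \emph{symbol}, is symmetric. The symbols generate a commutative algebra $\cA$.
\item There are a linear map $\sigma:W\to\cA$ with $\sigma(W_1)=0$, and a bilinear product $[u,v]$ on $W$ with $\la[u,v],w\ra$ alternating, such that the following holds. For $b\in F_h$ and $c\in F_k$ with classes $u$ and $v$, the bracket $[b_\lm c]$ has total degree at most $h+k-1$ and leading part
\[
(-\lm_1)^{h-2}(-\lm_2)^{k-2}\lm_3\big(\lm_2^2\,\sigma(u)v+\lm_1\lm_2[u,v]-\lm_1^2\,\sigma(v)u\big).
\]
Moreover, $\sigma(au)=a\sigma(u)$ and $[u,av]=a[u,v]$ for all $a\in\cA$.
\item There is a universal constant $C$ with $\|\sigma(u)\|\leq C\|u\|$ for $u\in W$, and $\|[u,v]\|\leq C\|u\|\|v\|$ for $u,v\in W_1$.
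\item Let $A\subseteq F$ be an abelian subalgebra, and suppose that $x\in\fL$ preserves $A$ and acts nontrivially on it. Then there are $d\geq1$ and a symbol $a$ with $0\neq aW^A\subseteq W_1^A$, such that $[x_\lm b]$ has total degree at most $h+d$ and leading part $\lm^{d-1}\partial(\lm+\partial)^ha\bar b$ for all $b\in A\cap F_h$. Also, some $x_{(j)}x$ acts nontrivially on $A$. Solvable subalgebras of $\fL$ are abelian.
\item If $J\subseteq\fL$ is a nonabelian subalgebra, then $[J,J]$ contains an element $b$ of weight two with $\sigma(\bar b)\ne0$, or an element of weight one that is not central in $F_1$.
\end{enumerate}
\end{theoremC}

By (3), $F_1=W_1$ is a Lie algebra under $b_{(0)}c=[b,c]$.

Since $\one\notin\partial\widehat F$, there is a linear functional $\ell$ on $\widehat F$ with $\ell(\one)=1$ and $\ell\circ\partial=0$. Put $\omega_\lm(x,b)=\ell([x_\lm b])$. Then \eqref{eq:jac} gives
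\begin{equation}\label{eq:coc}
\omega_\lm(x,[b_\mu c])=\omega_{\lm+\mu}([x_\lm b],c)+\omega_\mu(b,[x_\lm c]).
\end{equation}
By (1), the top coefficient of $\omega_\lm(b,c)$ is $(-1)^{h-1}\la\bar b,\bar c\ra$. So $\omega$ is nondegenerate on every submodule of $F$.

\section{Localization on flow lines}\label{sec:loc}

In this section we assume Theorem~C, and refer to its parts as C(1) to C(6).

\begin{lemma}\label{lem:cont}
There is an $r_0$ such that $\|\bar z\|\leq C_{h,n}\|z\|_{C^{r_0}}$ whenever $z\in[L,L]$ has degree at most $n$ in $\partial$ and image in $F_h$. Here the $C^{r_0}$-norm is taken on the coefficients of $z$.
\end{lemma}
\begin{proof}
Fix a unit vector $\psi$ and a real $f$ with $\int f^2=1$. The expression $\|z(fe_{-p})\psi\|^2-\|z(fe_p)\psi\|^2$ is a polynomial in $p$ of degree at most $2h-1$, and its coefficient of $p^{2h-1}$ is $\|\bar z\|^2$. Bound this coefficient by $2h$ values of the polynomial, and apply (H1).
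\end{proof}

\subsection{Isolated flow lines}

We attach two kinds of \emph{atoms} to the representation.

\begin{lemma}\label{lem:chars}
There is a set of characters $\chi$ of $\cA$, the \emph{Virasoro atoms}, with the following properties. For each $\chi$ there is a $u_\chi\in W$ with $|\chi(a)|\leq\|au_\chi\|$ for all $a\in\cA$. If $\sigma(u)\neq0$, then the numbers $\chi(\sigma(u))$ are not all zero, and for each $\eps>0$ only finitely many have modulus at least $\eps$.
\end{lemma}
\begin{proof}
By C(4), $\sigma$ extends to the completion $\overline W$. Let $\mathcal Z$ be the strong closure of the unital real algebra generated by $\sigma(\overline W)$. By C(3), $\sigma(qu)=q\sigma(u)$ for $q\in\mathcal Z$. So $\|q\sigma(u)\|\leq C\|qu\|$.

It follows that the spectral projection of $|\sigma(u)|$ for $[\eps,\infty)$ dominates at most $C^2\|u\|^2/\eps^2$ mutually orthogonal nonzero projections of $\mathcal Z$. It is therefore a finite sum of minimal projections.

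Each minimal projection $q$ defines a character $\chi_0$ of $\mathcal Z$. If $\chi_0(\sigma(u))\neq0$ for some $u\in W$, put $\chi(a)=\chi_0(\sigma(au))/\chi_0(\sigma(u))$. By C(3), this is a character of $\cA$ that agrees with $\chi_0$ on $\sigma(W)$. The estimate for $\chi$ follows from C(4).
\end{proof}

By C(4), the completion of $F_1$ is a Hilbert--Lie algebra, that is, a real Hilbert space with a continuous Lie bracket and an invariant inner product. Such an algebra is the orthogonal direct sum of its centre and of topologically simple closed ideals \cite[\S1.2, Thm.~1]{Sch}. The orthogonal projections $e$ onto these ideals are the \emph{current atoms}.

Choose representatives in $[L,L]$ for the elements of $F$. For $c\in F_1$, C(3) shows that the section $c_1\in\fp$ preserves weights and acts on each $W_h$ by $\ad c$, which commutes with $\cA$. So $[\xi,c_1]$ does not raise weights, for any $\xi\in\fp$. We attach the following functionals on $\fp$ to the atoms:
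\[
\Phi_\chi(\xi)=\chi(\varsigma(\xi)),\qquad\Phi_{e,c,c',w}(\xi)=\la[\xi,c_1]\cdot c',w\ra.
\]
Here $c,c'\in F_1$, the vector $w$ lies in the complexified range of $e$, and the inner product is extended bilinearly.

\begin{lemma}\label{lem:point}
There is an $r$ with the following property. Each atom whose functionals are not all zero has a unique \emph{location} $y\in S_0$, such that its functionals depend only on the $r$-jet at $(0,y)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bounded}, all these functionals vanish on $t^jV$ for $j$ above a fixed bound. By Lemmas~\ref{lem:cont} and~\ref{lem:chars}, they are continuous on each $t^jV$ in the $C^{r_0+2n_0}$-norm. They vanish on sections supported outside $I\times S_0$. So it remains to see that their support in $U$ is a single point.

If $\xi$ and $\xi'$ have disjoint supports in $U$, then $\xi\cdot(\xi'\cdot b)=0$ in $F$. Hence $\Phi_\chi(\xi)\Phi_\chi(\xi')=0$, which settles the first kind.

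For the second kind, let $F_1(O)$ be the ideal of elements of $F_1$ that have a representative supported in $O$. It contains $[\xi,c_1]\cdot c'$ if $\xi$ is supported in $O$. The space $eF_1(O)$ is zero or dense in the range of $e$. For disjoint $O$ and $O'$ these ideals commute, so one of $eF_1(O)$ and $eF_1(O')$ is zero.
\end{proof}

\begin{proposition}\label{prop:isolated}
The isolated points of $S_0$ are dense in $S_0$.
\end{proposition}
\begin{proof}
For each kind of atom, let $M_y$ be the space of $r$-jets at $(0,y)$ of those $\xi\in\fp$ that are annihilated by all functionals of that kind located in some neighbourhood of $y$. The function $\dim M_y$ is lower semicontinuous and bounded. So every open set that meets $S_0$ contains an open set $O$ that meets $S_0$, such that both dimensions are constant on $S_0\cap O$. Then $M_y$ depends continuously on $y\in S_0\cap O$.

The algebra $\fL(O)$ is nonabelian. Let $b$ be an element as in C(6), represented with support in $O$. The \emph{atoms of $b$} are those $\chi$ with $\chi(\sigma(\bar b))\neq0$ if $\wt b=2$, and those $e$ with $eb\neq0$ if $\wt b=1$. There is at least one. An atom of the relevant kind is an atom of $b$ if and only if one of its functionals is nonzero on $b_1$. So the locations of the atoms of $b$ form a nonempty set $X\subseteq S_0\cap O$.

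\emph{Step 1.} We find a differential operator $D$ such that each atom of $b$ has a nonzero functional $\Phi$ with $\Phi\circ D=\theta\Phi$ and $\theta\neq0$, and such that $|\theta|\geq\eps$ for only finitely many atoms.

If $\wt b=2$, take $D=\ad b_t$. By C(3), $b_{(1)}$ preserves weights and acts on $W_h$ as $h\sigma(\bar b)-\ad\bar b$. Both terms commute with $\cA$, so $\varsigma([b_t,\xi])=\sigma(\bar b)\varsigma(\xi)$. Thus $\Phi_\chi$ has the eigenvalue $\chi(\sigma(\bar b))$, and Lemma~\ref{lem:chars} applies.

If $\wt b=1$, take $D=\ad b_1$. The map $\xi\mapsto e([\xi,b_1]\cdot b)$ depends on a finite jet, and it sends $c_1$ to $e[[c,b],b]$. So $e(\ad b)^2$ has finite rank, and $\ad b$ has an eigenvector $w$ in the complexified range of $e$ with nonzero eigenvalue $-\theta$. Since $[b,b]=0$, we have $[D\xi,b_1]\cdot b=[b,[\xi,b_1]\cdot b]$. So $\Phi=\Phi_{e,b,b,w}$ satisfies $\Phi\circ D=\theta\Phi$. It is nonzero because $\Phi(c_1)=\theta^2\la c,w\ra$. Finally, $|\theta|\leq C\|eb\|$ and $\sum_e\|eb\|^2<\infty$.

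\emph{Step 2.} Transpose $D$ to functionals on $r$-jets at $(0,y)$, and discard the derivatives of order above $r$. This gives a square matrix that depends continuously on $y$. If an atom of $b$ is located at $y$, then its $\theta$ is an eigenvalue of this matrix.

Choose a point of $X$ where the number of nonzero eigenvalues, counted with multiplicity, is maximal on $X$. Near this point of $X$, the nonzero eigenvalues are bounded away from zero. By Step 1, only finitely many points of $X$ lie nearby. So $X$ has an isolated point $y_0$.

\emph{Step 3.} For $y\neq y_0$ near $y_0$, the jet of $b_1$ lies in $M_y$, for the relevant kind of atom. At $y_0$ it does not. By continuity of $M_y$, the point $y_0$ is isolated in $S_0$.
\end{proof}

\subsection{The structure along an isolated line}

We use the following observation several times. If $J$ is a submodule, $p\neq0$ is a polynomial and $p(\lm+\partial)z\in J[\lm]$ or $p(-\lm)z\in J[\lm]$, then $z\in J[\lm]$, by polynomial division in $\lm$.

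\begin{lemma}\label{lem:compl}
Suppose that $F$ has finite rank, and that $N$ is an ideal with $F/N$ perfect. Then the $\omega$-orthogonal complement $N^\perp$ is a subalgebra, and $F=N\oplus N^\perp$.
\end{lemma}
\begin{proof}
It is a subalgebra by \eqref{eq:coc}. By nondegeneracy, $N\cap N^\perp=0$ and $F/(N+N^\perp)$ is torsion. By the observation, $N+N^\perp$ contains $[F,F]$.
\end{proof}

For a Lie algebra $\fk$, let $\Cur\fk=\R[\partial]\otimes\fk$ with $[b_\lm c]=[b,c]$. Let $\Vir=\R[\partial]T$ with $[T_\lm T]=(2\lm+\partial)T$. We use the following theorem of D'Andrea and Kac \cite[Thm.~7.1]{DK}. A complex Lie conformal algebra that is finitely generated over $\C[\partial]$ and has no nonzero solvable ideals is a direct sum of algebras $\Cur\fs$ with $\fs$ simple, and $\Vir\ltimes\Cur\fs$ with $\fs$ semisimple or zero, where $[T_\lm b]=(\lm+\partial)b$ for $b\in\fs$.

\begin{proposition}\label{prop:finite}
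Suppose that $S_0=\{y_0\}$. Then elements of $V$ with vanishing $r$-jet at $y_0$ are central in $\fL$, and
\[
F=\Cur\fk_0\oplus\bigoplus_{j=1}^m\R[\partial]T_j\ltimes\Cur\fk_j.
\]
Here the $\fk_j$ are finite-dimensional and compact, $\fk_0$ is semisimple, $\R[\partial]T_j\cong\Vir$, and $T_j$ acts on $\fk_j$ as $\lm+\partial+d_j$ for a derivation $d_j$.
\end{proposition}
\begin{proof}
\emph{Finiteness.} Take $r\geq r_0+n_0$. If $v$ has vanishing $r$-jet at $y_0$, it is a $C^r$-limit of elements $v_n$ that vanish near $y_0$. These are central, so $v_{(j)}z=(v-v_n)_{(j)}z$ in $F$. This element is zero by Lemma~\ref{lem:cont}. Thus $\fL$ modulo its centre is finitely generated, and so is $F$.

Let $R$ be the maximal solvable ideal of $\fL$. It is abelian by C(5), and $\fL/R$ is perfect by \cite{DK}. Put $A=R\cap F$ and $\Sigma=A^\perp$. By Lemma~\ref{lem:compl}, $\fL=R\oplus\Sigma$.

\emph{The real form $\Sigma$.} Decompose $\Sigma_\C$ as in \cite{DK}, with Virasoro generators $T_j$ and total current part $\Cur\fs_\C$. The latter is the common kernel of the homomorphisms onto $\Vir_\C$, so it is stable under the complex conjugation $\varphi$.

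Write $\varphi(b)=\sum_{k\leq n}\partial^k\varphi_k(b)$ for $b\in\fs_\C$, with $\varphi_n\neq0$. The map $\varphi_0$ is bijective. If $n\geq1$, comparing coefficients gives $[\varphi_nb,\varphi_0c]=\varphi_n[b,c]$ and $[\varphi_nb,\varphi_nc]=0$. The image of $\varphi_n$ is then an abelian ideal, which is impossible. So $\varphi$ preserves $\fs_\C$ and defines a real form $\fs$.

Each $T_j$ is determined by its class modulo currents and by its action on $\fs_\C$. So $\varphi$ permutes the $T_j$. If it exchanged $T_j\ne T_k$, then $\omega_\lm(x,x)$ would take opposite values at the real elements $T_j+T_k$ and $i(T_j-T_k)$. This contradicts C(1). So each $T_j$ is real.

By \eqref{eq:coc}, $\omega$ has degree at most one on $\fs$ and at most three on $T_j$. So $\fs\subseteq F_1$ and $T_j\in F_2$. Since $\fs$ has an invariant inner product, it is compact.

\emph{The action on $A$.} For $b\in\fs$ we have $[b_\lm b]=0$ in $F$, so $\fs$ acts trivially on $A$ by C(5). Let $A_1=A\cap F_1$, and let $a_j$ be the restriction of $\sigma(\bar T_j)$ to $W^A$. By C(3) and C(5), $a_jW^A\subseteq A_1$, and $T_j$ acts on $A_1$ as $(\lm+\partial)a_j+d_j$ with $d_j\in\mathrm{End}(A_1)$.

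The relations among the $T_j$ give $a_j^2=a_j$ and $a_jd_j=d_j$ on $A_1$. For $i\neq j$ they give $a_ia_j=0$ and $d_ia_j=d_ja_i$, and the last two operators vanish because their ranges are independent. Since $a_j$ is symmetric, it is a projection on all of $W^A$.

Put $\fa_j=a_jA_1$. Then $T_j$ acts on $\fa_j$ as $\lm+\partial+d_j$, and the other $T_i$ act trivially on it. So $A'=\bigoplus_j\Cur\fa_j$ is a $\Sigma$-submodule.

\emph{The action on $R$.} By \eqref{eq:coc}, $R_0=\{x\in R:\omega(x,A')=0\}$ is a $\Sigma$-submodule. We have $R_0\cap A'=0$, and $R/(R_0+A')$ is torsion. If $T_j$ acted nontrivially on $R_0\cap A$, then C(5) would give a nonzero element of $\fa_j\cap R_0$. So $\Sigma$ acts trivially on $R_0\cap A$, which contains $[\Sigma,R_0]$. Since $\Sigma$ is perfect, $[\Sigma,R_0]=0$.

The observation above now gives $[\Sigma,R]=A'$. Hence $F=\Sigma\oplus A'$. We take $\fk_j=\fs_j\oplus\fa_j$, where $\fs_j$ is the ideal of $\fs$ attached to $T_j$, and we let $\fk_0$ be the remaining ideal of $\fs$.
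\end{proof}

\subsection{The proof of Theorem A}

\begin{proof}[Proof of Theorem A]
Part 1 is Proposition~\ref{prop:isolated}. For part 2, shrink $U$ so that $S_0=\{y_0\}$. By Proposition~\ref{prop:finite} and (H1), $\op(\xi)$ is central if the $r$-jet of $\xi$ vanishes along the line. Modulo such sections, every $\xi$ is a finite sum of sections $fv$ with $v\in V$. By \eqref{eq:inv}, the commutator algebra of $\op(\g(\mathcal B))$ therefore consists of the finite sums of the $b(f)$ with $b\in F$, modulo scalars.

The formal sums of this kind form a Lie algebra. After the substitution $h(t)\mapsto e^{td_j}h(t)$ on $\fk_j$-valued functions, it is a Virasoro--Kac--Moody algebra $\fv(I)$.

It remains to see that $\fv(I)$ acts faithfully modulo scalars. Suppose that $\eta$ acts as a scalar. For $c\in F$, the vanishing commutator of $\eta$ with $c(g)$ has the form $\sum_nz_n(\phi_ng)$. Here the $\phi_n$ are smooth functions, and we may choose the $z_n\in\widehat F$ so that those of any given weight have independent classes. Replace $g$ by $ge_{-p}$. By \eqref{eq:asym}, the terms of top weight $h$ contribute $p^{2h-1}\int g^2\|\sum\phi_n\bar z_n\|^2$ to the squared norm on a unit vector, up to lower order. So $\phi_n=0$ for all nonscalar $z_n$. Thus $\eta$ is central in $\fv(I)$, and hence zero.
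\end{proof}

\begin{corollary}\label{cor:nogo}
Let $\op$ be a primary Hadamard representation. Suppose that $\ker\op$ is invariant under a group of bracket-preserving automorphisms of $E$, whose orbits in $M$ are immersed submanifolds of dimension at least two that meet $\{\upsilon\ne0\}$. Then $[\g,\g]\subseteq\ker\op$.
\end{corollary}
\begin{proof}
The set $S$ is a union of orbits. If it were nonempty, it would meet a flow box. By Theorem~A it would then contain an isolated flow line, which is impossible.
\end{proof}

For example, let $\g$ be the compactly supported vector fields on a connected manifold with $\dim M>1$, and let $\upsilon\neq0$. A derived representation of $\mathrm{Diff}_c(M)$ is trivial or faithful \cite[\S3.1]{JNi}. Since $\g$ has no centre, it is primary in both cases. So it is trivial if it has positive energy. The same reasoning applies to the group of \cite{JW}.

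\begin{corollary}\label{cor:JW}
Let $G$ be the identity component of the loop group of area-preserving diffeomorphisms of $S^2$, and let $\alpha$ rotate the loops. Every representation as in Proposition~\ref{prop:groups}(a) or (b) has trivial derived representation on the Lie algebra of $G$.
\end{corollary}
\begin{proof}
Let $\g=C^\infty(S^1\times S^2)$ with the fibrewise Poisson bracket. It is the direct sum of its centre $C^\infty(S^1)$ and the Lie algebra $\g'$ of $G$. Extend the representation trivially over the centre.

The kernel in $\g'$ is a closed ideal invariant under $S^1\times\mathrm{SO}(3)$. If it is nonzero, its complexification contains some $e^{int}V_l$, where $V_l$ denotes the spherical harmonics of degree $l\geq1$. Now $\{V_1,V_l\}=V_l$, and $\{V_2,V_l\}\supseteq V_{l+1}$ by \cite[\S2.2]{JW}. By invariance of the $L^2$-product, also $\{V_2,V_{l+1}\}\supseteq V_l$. So the kernel is then all of $\g'$.

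If the kernel in $\g'$ were zero, then $\op$ would be primary. This contradicts Corollary~\ref{cor:nogo}.
\end{proof}

\subsection{The proof of Theorem B}

\begin{proof}[Proof of Theorem B]
By perfectness, $\op$ vanishes on sections supported in $\{\upsilon\neq0\}\setminus S$. Near an isolated line, its image is the centreless algebra $\fv(I)$. In view of Theorem~A, it suffices to exclude infinitely many isolated points $y_i$ of $S_0$ in a compact subset of $U$.

Apply Proposition~\ref{prop:finite} near $y_i$, and let $\fL_i$, $R_i$ and $F^i$ be the resulting algebras. Let $\psi_i$ be the homomorphism from $L$ through $\fL_i/R_i$ onto the first Virasoro factor, if there is one. Otherwise let it be the homomorphism onto $\fL_i/R_i=\Cur\fk_0$. It depends only on $r$-jets at $y_i$. By Lemma~\ref{lem:bounded}, the elements of $\psi_i(V)$ have degree in $\partial$ bounded independently of $i$.

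We also write $\psi_i$ for the induced homomorphism from $\g(\mathcal B)$ to $\X_c(I)$ or $C_c^\infty(I,\fk_0)$. We give $\fk_0\subseteq W_1$ the norm of $W$.

Choose $\ell$ by $\la\Omega,b(f)\Omega\ra=i\ell(b)\int f$, and abbreviate $\cE(\xi,\xi)$ to $\cE(\xi)$. Let $I'\subset I$ be an interval of half the length, and let $\zeta_i(y)$ be cutoff functions at the $y_i$ with disjoint supports that avoid the rest of $S_0$. We claim that
\begin{equation}\label{eq:bessel}
c\sum_i\|\psi_i(\xi)\|_{L^2}^2\leq\sum_i\cE(\zeta_i\xi)\leq\cE(\xi)\qquad\text{for }\xi\in\g(I'\times U),
\end{equation}
with $c>0$ depending only on $I$.

Up to a scalar, $\pi(\zeta_i\xi)$ is a sum of commutators localized arbitrarily close to the $i$th line. So any finitely many $\zeta_i\xi$ and the remainder of $\xi$ are mutually $\cE$-orthogonal. This gives the second inequality.

For the first inequality, suppose that $\psi_i$ maps onto $\Vir$. Lemma~\ref{lem:compl} gives a Virasoro generator $T\in F^i$ that is $\omega$-orthogonal to the kernel of $F^i\to\Vir$. With $u=\psi_i(\xi)$, this yields
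\[
2\cE(\zeta_i\xi)\geq2\cE(T(u))=\|\bar T\|^2\int u''^2+\rho\int u'^2
\]
for a constant $\rho$. The form on the right is nonnegative on $C_c^\infty(I)$. By scaling, it is at least $\frac34\|\bar T\|^2\int u''^2$ on $C_c^\infty(I')$. Since $\sigma(\bar T)\bar T=\bar T$, C(4) gives $\|\bar T\|\geq1/C$.

In the other case, put $h=\psi_i(\xi)$. For some skew-symmetric operator $k$ on $\fk_0$ we have
\[
2\cE(\zeta_i\xi)=\|h'+kh\|_{L^2}^2-\|kh\|_{L^2}^2.
\]
Nonnegativity on $I$ forces $\|k\|\leq\pi/|I|$. So on $I'$ this form is at least $3\pi^2|I|^{-2}\|h\|_{L^2}^2$. This proves \eqref{eq:bessel}.

Choose $v_1,\dots,v_n\in V$ that restrict to a basis of polynomial sections of degree at most $r$ near the compact set. Let $\eps_i>0$ be the largest norm of a coefficient of the $\psi_i(v_l)$. Fix a nonzero $f\in C_c^\infty(I')$. Its derivatives are linearly independent, so $\eps_i$ is comparable to $\max_l\|\psi_i(fv_l)\|_{L^2}$. Hence $\eps_i\to0$ by \eqref{eq:bessel}.

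On the other hand, each $fv_l$ is a finite sum of brackets, and $\|\psi_i(\eta)\|_{C^1}=O(\eps_i)$ for each fixed $\eta$. With C(4) this gives $\eps_i=O(\eps_i^2)$, a contradiction.
\end{proof}

\section{The leading order structure}\label{sec:C}

We now prove Theorem~C.

\subsection{Fields act with order at most one}

\begin{lemma}\label{lem:order}
Assertion C(2) holds, with symmetry understood with respect to $\kappa$.
\end{lemma}
\begin{proof}
Fix $x\in\fL$ and $\nu\in\R$, and put $D=[x_\nu\,\cdot\,]$. Then $D\partial=(\partial+\nu)D$ and
\begin{equation}\label{eq:der}
D[b_\lm c]=[Db_{\lm+\nu}c]+[b_\lm Dc].
\end{equation}
Suppose that $DF_h\subseteq F_{h+m}$ for all $h$, where $m\geq1$, and let $a$ be the induced operator on $W$. The coefficient of $\lm^{h+k+m-1}$ in \eqref{eq:der} gives $\kappa(au,v)=(-1)^{m-1}\kappa(u,av)$. In particular, $a^nu=0$ implies $au=0$.

We show that $a=0$ if $m\geq2$. Filter $\tilde F=F+\R[\partial]x\subseteq\fL$ by extending the weight filtration, giving $x$ any degree at least $\wt Dx$ and at least one. Then $D$ raises this filtration by at most $m$. Let $\tilde W$ be the direct limit of its graded pieces under $\partial$.

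Put $B_n(b,c)=D^n[b_\lm c]$ for $b\in\tilde F_h$ and $c\in F_k$. Let $\delta_n$ be the least integer such that $B_n(b,c)$ always has total degree at most $h+k+\delta_n$, with $\delta_n=-\infty$ if $B_n=0$. It exists by Lemma~\ref{lem:bounded}. Divide the leading part by $(-\lm_1)^h(-\lm_2)^k$ and set $\partial=1$. After clearing a fixed denominator, we obtain a polynomial $\beta_n(\lm)$ whose coefficients are bilinear maps $\tilde W\times W\to W$.

On such maps, let $s$, $s_1$ and $s_2$ denote composition with $a$ on the value, the first argument and the second argument. These operators commute. Applying $D^n$ to \eqref{eq:der} gives
\[
\big(s-(-\lm)^ms_1-(1+\lm)^ms_2\big)\beta_n=0.
\]
Let $\mathcal M$ be the $\R[s,s_1,s_2]$-module generated by the coefficients of $\beta_n$. For any prime in its support, $\beta_n$ has nonzero image in the polynomials over the fibre of $\mathcal M$ at this prime. So all coefficients of the first factor lie in every such prime, and they act nilpotently on $\mathcal M$.

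For $m\geq2$, these coefficients include $s-s_2$ and $-ms_2$. Hence $s^N\beta_n=0$ for some $N$, which means that $\delta_{n+N}<\delta_n+Nm$. Iterating, we get $\delta_n-nm\to-\infty$. But if $a\bar c\neq0$, then $D^n[x_\nu c]=D^{n+1}c$ has weight $\wt c+(n+1)m$ for all $n$. This is a contradiction.

So every $[x_\nu\,\cdot\,]$, and hence every $x_{(j)}$, raises weights by at most one, with symmetric symbol. The symbols commute because the commutator of two elements of $\fp$ also raises weights by at most one.
\end{proof}

\subsection{Leading Schwinger terms are scalars}

\begin{lemma}\label{lem:schwinger}
Assertion C(1) holds.
\end{lemma}
\begin{proof}
By polarization, it suffices to show that $c=\kappa(\bar b,\bar b)$ is scalar for each $b$. Put $\Gamma=-ic$. Then $\Gamma(g)\geq0$ for $g\geq0$, since such a $g$ is a limit of squares. Suppose that $c$ is not scalar, and let $h=\wt c$.

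\emph{Step 1: $h=1$.} Choose $g\geq0$ and $\psi$ such that $\phi_p=c(ge_{-p})\psi$ has norm of exact order $p^{h-1/2}$. The matrix elements of $\Gamma$ are measures, so the Cauchy--Schwarz inequality gives
\[
\|\phi_p\|^4=|\la\phi_p,\Gamma(ge_{-p})\psi\ra|^2\leq\la\phi_p,\Gamma(g)\phi_p\ra\,\la\psi,\Gamma(g)\psi\ra.
\]
Commute $\Gamma(g)$ past $c(ge_{-p})$. By Lemma~\ref{lem:order}, $\|\Gamma(g)\phi_p\|=O(p^{h+1/2})$. So $3(h-\frac12)\leq h+\frac12$, and $h=1$.

\emph{Step 2.} Let $f,g$ be real with disjoint supports. Then $\Gamma(g^2)$ commutes with $b(fe_{-p})$, and its expectation in $b(fe_{-p})\psi$ is nonnegative. The top coefficient in \eqref{eq:asym} gives
\begin{equation}\label{eq:prod}
\la c(f^2)\psi,c(g^2)\psi\ra=\la\psi,\Gamma(f^2)\Gamma(g^2)\psi\ra\geq0.
\end{equation}

\emph{Step 3.} By skew-symmetry, $[c_\lm c]=(\lm+\frac12\partial)c'$ with $c'=\kappa(\bar c,\bar c)\neq0$. The expectation $\varrho(t)\geq0$ of $-ic'$ in a vector $\psi$ is a smooth function, by (H3). By (H2), we can choose $\psi$ with $\varrho(0)>0$. Let $\zeta\in C_c^\infty(I)$ equal $1$ near $0$. For $p,q>0$,
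\[
\la c(\zeta e_{-p})\psi,c(\zeta e_{-q})\psi\ra=\frac{p+q}2\int\varrho\,\zeta^2e_{p-q}\,dt+O((1+p+q)^{-\infty}).
\]
For real $f\in C_c^\infty(\R)$ and small $\eps$, put $f_\eps(t)=f(t/\eps)$. Then $f_\eps=\frac1{2\pi}\int\eps\hat f(\eps p)\,\zeta e_p\,dp$. By (H3), the frequencies $p>0$ contribute $O(\eps)$ to $c(f_\eps)\psi$. Inserting the formula above for the other frequencies, we find
\[
\lim_{\eps\to0}\la c(f_\eps)\psi,c(g_\eps)\psi\ra=\frac{\varrho(0)}{2\pi}\int_0^\infty p\,\hat f(p)\hat g(-p)\,dp.
\]
If $f$ and $g$ are nonzero squares with disjoint supports, the right-hand side equals
\[
-\frac{\varrho(0)}{2\pi}\iint\frac{f(t)g(s)}{(t-s)^2}\,dt\,ds<0.
\]
This contradicts \eqref{eq:prod}.
\end{proof}

\subsection{Abelian subalgebras}

\begin{lemma}\label{lem:abelian}
Assertion C(5) holds.
\end{lemma}
\begin{proof}
Let $d$ be minimal such that $[x_\lm b]$ has total degree at most $h+d$ for all $b\in A\cap F_h$. Write the leading part as $(-\lm_2)^h\lm_3X(\lm_1,\lm_2)\bar b$. Then $X\ne0$ is homogeneous of degree $d-1$, and it can have poles only at $\lm_2=0$.

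The left-hand side of \eqref{eq:coc} vanishes for $b,c\in A$. The top homogeneous part of that identity reads
\[
\la X(\lm_1,\lm_2)u,v\ra=\la X(\lm_1,\lm_3)v,u\ra.
\]
The right-hand side has no pole at $\lm_2=0$, so $X$ is a polynomial. By Lemma~\ref{lem:order}, it is bounded as $\partial\to\infty$ for fixed $\lm$. Hence $X=\lm^{d-1}a$, where $a$ is the symbol of $x_{(d-1)}/(d-1)!$. The leading part contains the term $\lm^{h+d-1}\partial a\bar b$, so $a\bar b\in W_1^A$.

Suppose that all $x_{(j)}x$ act trivially on $A$. Then $D=x_{(d-1)}$ commutes with $[x_\lm\,\cdot\,]$ on $A$. If $a\bar b\neq0$, then $D^nb$ has weight $\wt b+n$, and $[x_\lm D^nb]$ has degree at least $n$ in $\lm$. But it equals $D^n[x_\lm b]$, whose degree in $\lm$ is bounded. This is a contradiction.

Finally, a nonabelian solvable subalgebra has a derived term $J$ such that $A=[J,J]$ is nonzero and abelian. By the above, $J$ acts trivially on $A$ modulo scalars. By \eqref{eq:jac}, $[A_\lm A]=0$ in $\widehat F$. So $A=0$, a contradiction.
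\end{proof}

\subsection{The leading bracket}

Let $J\subseteq F$ be a nonabelian subalgebra. By Lemma~\ref{lem:bounded}, there is a largest integer $P$ such that $[b_\lm c]$ has total degree at most $h+k+1-P$ for all $b\in J\cap F_h$ and $c\in J\cap F_k$. Write the leading part as
\[
(-\lm_1)^h(-\lm_2)^k\lm_3\,\beta(\bar b,\bar c).
\]
Then $\beta\neq0$ is a bilinear map from $W^J\times W^J$ to $W^J[\lm_1^{\pm1},\lm_2^{\pm1}]$. It is homogeneous of degree $-P$, and antisymmetric under the simultaneous exchange of the arguments and of $\lm_1,\lm_2$. It has the following properties.
\begin{itemize}
\item[(i)] For $u\in W_h^J$, the pole of $\beta(u,v)$ at $\lm_1=0$ has order at most $h$, and at most $P$. The coefficient of $\lm_1^{-P}$ is $\sigma(u)v$, where $\sigma(u)$ is the restriction of a symbol.
\item[(ii)] In the expansion of $\beta(u,v)$ in powers of $\lm_3$ at fixed $\lm_1$, the coefficient of $\lm_3^{n-1}$ lies in $W_n^J$.
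\item[(iii)] The sum of $\la\beta(u_1,u_2)(\lm_1,\lm_2),u_3\ra$ over the cyclic permutations of $1,2,3$ is zero.
\item[(iv)] $(\lm_1+\lm_2)\,a\beta(u,v)=\lm_1\beta(au,v)+\lm_2\beta(u,av)$ for $a\in\sigma(W^J)$. If $J=F$, this holds for every symbol $a$.
\end{itemize}
Indeed, the bound $P$ in (i) is Lemma~\ref{lem:order}, and (ii) follows from the definition of the leading part. Properties (iii) and (iv) are the top homogeneous parts of \eqref{eq:coc} and \eqref{eq:der}.

\begin{proposition}\label{prop:P}
For every nonabelian subalgebra $J\subseteq F$, we have $P=2$.
\end{proposition}
\begin{proof}
By (i), $Q=(\lm_1\lm_2)^P\beta$ is a polynomial of degree $P$. By C(1), the coefficient of $\lm^{h+k-1}$ in $[b_\lm c]$ vanishes in $F$. So $Q$ vanishes to order at least $2-P$ at $\lm_3=0$. This excludes $P\leq0$. If $P=1$, then $Q$ is a multiple of $\lm_3$, and (iii) becomes a linear relation among $\lm_1^2,\lm_2^2,\lm_3^2$. These are independent, so $P\neq1$. Assume from now on that $P\geq3$.

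\emph{Step 1. Let $Y\subseteq W^J$ be a subspace that is closed under the coefficients of $\beta$, with $\beta(Y,Y)\neq0$. Then $Y\cap W_1^J\neq0$ and $\sigma(Y)\neq0$.}

Choose $u_i\in Y\cap W^J_{h_i}$ such that the three terms in (iii) are not all zero, with $\sum h_i$ minimal. Multiplying by $\prod\lm_i^{h_i}$ gives polynomials $f_1+f_2+f_3=0$ of degree $\sum h_i-P$, where $f_3$ comes from $\beta(u_1,u_2)$.

Suppose that $\beta(u_1,u_2)$ vanishes to exact order $n-1$ at $\lm_3=0$. Its first coefficient lies in $Y\cap W_n^J$ and can replace $u_3$. So $n\geq h_3$ by minimality. Thus $\lm_i^{2h_i-1}$ divides $f_i$ for each $i$.

The Jacobian determinant of any two of the $f_i$ is the same up to sign. So it is divisible by $\prod\lm_i^{2h_i-2}$, which has degree $2\sum h_i-6$. Its own degree is $2\sum h_i-2P-2$, which is smaller. So it vanishes, and the $f_i$ are proportional.

Two of them are nonzero, say $f_1$ and $f_2$. Then $\la\beta(u_2,u_3),u_1\ra$ vanishes to order $h_1-1$ at $\lm_1=0$ and to order $h_2-1$ at $\lm_2=0$. It has degree $-P$, and a pole of order at most $P$ at $\lm_3=0$. Hence $h_1=h_2=1$ and $\sigma(u_3)\neq0$.

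\emph{Step 2. The kernel $N$ of $\sigma$ on $W^J$ is an abelian ideal.}

An element of $N$ acts through $\beta$ with order at most zero in $\partial$. By the top part of \eqref{eq:jac}, the same then holds for the coefficients of $\beta(N,N)$. So $N$ is closed under $\beta$, and $\beta(N,N)=0$ by Step 1.

By (i), $W_n^J\subseteq N$ for $n<P$. So (i) and (ii) give
\begin{equation}\label{eq:modN}
Q(u,v)\equiv(\lm_1+\lm_2)^{P-1}\big(\lm_2\,\sigma(u)v-\lm_1\,\sigma(v)u\big)\pmod N.
\end{equation}
Put $\gamma(u,v)=\beta(u,v)-\lm_1^{-P}\sigma(u)v+\lm_2^{-P}\sigma(v)u$. Since symbols are symmetric, $\gamma$ also satisfies (iii). Let $N^\perp$ be the orthogonal complement of $N$ in $W^J$.

For $z,z'\in N$, property (iii) shows that $\la\beta(u,z),z'\ra$ has no pole at $\lm_2=0$. So it equals $\lm_1^{-P}\la\sigma(u)z,z'\ra$, and the coefficients of $\gamma(u,z)$ lie in $N^\perp$. By \eqref{eq:modN},
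\[
\gamma(u,z)=\lm_1^{-P}\lm_2^{1-P}\big((\lm_1+\lm_2)^{P-1}-\lm_2^{P-1}\big)\,n_z(u),
\]
where $n_z(u)\in N^\perp$ is congruent to $\sigma(u)z$ modulo $N$. In (iii) for $(u,z,w)$, the poles at $\lm_2=0$ must cancel. This says that
\[
\lm_3^{2P-1}\la n_z(u),w\ra-\lm_1^{2P-1}\la n_z(w),u\ra
\]
vanishes to order $P-1\geq2$ at $\lm_3=-\lm_1$. A nonzero binomial has no such double zero, so $n_z=0$. Thus $\beta(u,z)=\lm_1^{-P}\sigma(u)z$ and $\sigma(u)N\subseteq N$.

\emph{Step 3.} By (iii) and Step 2, $N^\perp$ is closed under $\beta$, and all coefficients of $\gamma$ lie in $N^\perp$. Since $W_1^J\subseteq N$, Step 1 gives $\beta(N^\perp,N^\perp)=0$.

By \eqref{eq:modN}, $(\lm_1\lm_2)^P\gamma(u,v)\equiv f(\lm_1,\lm_2)\sigma(u)v-f(\lm_2,\lm_1)\sigma(v)u$ modulo $N$, where $f=\lm_2(\lm_1+\lm_2)^{P-1}-\lm_2^P$. For $P\geq3$ these two polynomials are independent. So $\sigma(u)W^J\subseteq N+N^\perp$ for all $u$. Also, (iv) applied to $(u,z)$ shows that
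\[
\sigma(\sigma(u)u)=\sigma(u)^2\quad\text{on }N.
\]

If $u\in N^\perp$, then $\sigma(u)$ annihilates $N^\perp$, and so $\sigma(u)^2$ annihilates $N$. Hence $\sigma(u)^3=0$. By symmetry $\sigma(u)=0$, so $u=0$. Thus $N^\perp=0$.

It follows that $\sigma(u)W^J\subseteq N$ for every $u$. The displayed identity again gives $\sigma(u)^3=0$. So $N=W^J$ and $\beta=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of C(3)]
If $F$ is abelian, it is zero by C(5). Otherwise take $J=F$, and write
\[
Q(u,v)=\lm_2^2\,\sigma(u)v+\lm_1\lm_2[u,v]-\lm_1^2\,\sigma(v)u.
\]
By (iii), $\tau(u,v,w)=\la[u,v],w\ra$ is alternating. For a symbol $a$, the coefficient of $\lm_1\lm_2^2$ in (iv), multiplied by $(\lm_1\lm_2)^2$, gives
\[
E_a(u)v=a[u,v]-[u,av],\qquad\text{where }E_a(u)=\sigma(au)-a\sigma(u)\in\cA.
\]
We must show that $E_a=0$. Let $a_i$ denote the action of $a$ on the $i$th argument of $\tau$. Then $\la E_a(u)v,w\ra=((a_3-a_2)\tau)(u,v,w)$. In particular,
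\begin{equation}\label{eq:Ecyc}
\la E_a(u)v,w\ra+\la E_a(v)w,u\ra+\la E_a(w)u,v\ra=0.
\end{equation}

Since $E_a(u)$ commutes with $a$, we have $(a_3-a_2)^2\tau=0$. As $\tau$ is alternating, $(a_i-a_j)^2\tau=0$ for all $i,j$. Hence $(a_1-a_2)(a_3-a_2)\tau=0$, that is, $E_a(au)=aE_a(u)$. By polarization, $E_a(a'u)-a'E_a(u)$ is antisymmetric in the symbols $a$ and $a'$. By the definition of $E_a$ it is also symmetric. So it vanishes, and $E_a$ is $\cA$-linear.

Taking $v=u$ and $w=E_a(u)u$ in \eqref{eq:Ecyc} now gives $3\|E_a(u)u\|^2=0$. Taking $v=u$ and any $w$ then gives $\la E_a(w)u,u\ra=0$. So $E_a=0$.
\end{proof}

\begin{proof}[Proof of C(6)]
By C(5), $J'=[J,J]$ is nonabelian. By Proposition~\ref{prop:P}, $Q$ is nonzero on $W^{J'}$.

Suppose that $\sigma(u)\neq0$ for some $u\in W^{J'}$. By (ii) applied to $\beta(u,u)$, we have $\sigma(u)u\in W_2^{J'}$. Moreover $\sigma(\sigma(u)u)=\sigma(u)^2\neq0$.

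Otherwise $\beta(u,v)=[u,v]/\lm_1\lm_2$ on $W^{J'}$, and all these products lie in $W_1^{J'}$ by (ii). Take $c=[u,v]\neq0$. Since $\tau$ is alternating, $c'=[c,u]\neq0$ and $\la[c,c'],u\ra=-\|c'\|^2\neq0$. So $c$ is not central in $F_1$.
\end{proof}

\subsection{Bounds on the structure constants}\label{sec:bounds}

\begin{proof}[Proof of C(4)]
We use Lemma~\ref{lem:scaling}, which says that the vacuum modules built from the leading brackets are positive semidefinite. Below, $\gamma$ denotes positive universal constants.

\emph{Currents.} The elements of $W_1$ give the relations
\[
[J^u_m,J^v_n]=iJ^{[u,v]}_{m+n}+\gamma m\la u,v\ra\delta_{m+n,0},\qquad(J^u_n)^*=J^u_{-n}.
\]
For the vacuum vector $\Omega_0$ we have
\[
\|J^u_{-1}J^v_{-1}\Omega_0\|^2=\gamma^2(\|u\|^2\|v\|^2+\la u,v\ra^2),\qquad\|J^{[u,v]}_{-2}\Omega_0\|^2=2\gamma\|[u,v]\|^2.
\]
The triangle inequality gives the bound on $[u,v]$.

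\emph{Virasoro fields.} For all $u,v\in W$, property (ii) gives $\sigma(u)v+\sigma(v)u\in W_2$. With $a=\sigma(u)$, C(3) then shows that $a^nu\in W_2$ for $n\geq1$, and that $\sigma(a^nu)=a^{n+1}$.

First let $u\in W_2$, and put $\mu_n=\la a^{n-2}u,u\ra$. Let $L_m(a^j)$ denote the modes of $a^{j-1}u$. By C(3) they satisfy
\[
[L_m(a^j),L_n(a^k)]=(m-n)L_{m+n}(a^{j+k})+\gamma(m^3-m)\mu_{j+k}\delta_{m+n,0}.
\]
Consider the vector
\[
\big(L_{-4}(a)^2-6L_{-8}(a^2)\big)L_{-2}(a)\Omega_0.
\]
Its squared norm is a universal linear combination of $\mu_6$, $\mu_4\mu_2$, $\mu_3^2$ and $\mu_2^3$. The coefficient of $\mu_6$ is a positive multiple of the term linear in $c$ for the ordinary Virasoro algebra.

There, $v=L_{-2}\Omega_0$ has weight $2$ and squared norm $c/2$, and it is annihilated by $L_4$ and $L_8$. Up to terms of order $c$, the Gram matrix of $L_{-4}^2v$ and $L_{-8}v$ is $\|v\|^2$ times
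\[
\begin{pmatrix}1024&192\\192&32\end{pmatrix}.
\]
So the linear term is $\frac c2(1024-12\cdot192+36\cdot32)=-64c$, which is negative. Positivity of the norm therefore gives
\[
\mu_6\leq\gamma(\mu_4\mu_2+\mu_3^2+\mu_2^3).
\]
Since $\mu_3^2\leq\mu_2\mu_4$ and $\mu_4^2\leq\mu_2\mu_6$, it follows that $\|\sigma(u)u\|\leq\gamma\|u\|^2$ for all $u\in W_2$.

Now let $u\in W$ be arbitrary, and put $r_n=\|a^nu\|$. Applying the last inequality to $a^nu$ gives $r_{2n+1}\leq\gamma r_n^2$ for $n\geq1$. So $\rho=\lim r_n^{1/n}$ satisfies $\rho^2\leq\gamma r_1$. Since $a$ is symmetric, the sequence $r_n$ is log-convex, so $r_n\leq\rho^nr_0$. Hence $\rho\leq\gamma\|u\|$, and $\|\sigma(u)u\|\leq\gamma\|u\|^2$ on all of $W$.

By polarization, $\|\sigma(u)v+\sigma(v)u\|\leq\gamma\|u\|\|v\|$. For $v=a^nz$ this gives
\[
\|a^{n+1}z\|\leq\gamma\|u\|\,\|a^nz\|+\|\sigma(z)a^nu\|.
\]
Here $\|\sigma(z)a^nu\|^2=\la a^{2n}u,\sigma(z)^2u\ra=O(\rho^{2n})$. So $\lim\|a^nz\|^{1/n}\leq\gamma\|u\|$. By log-convexity, $\|az\|\leq\gamma\|u\|\|z\|$.
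\end{proof}

This completes the proof of Theorem~C.

\appendix
\section{Appendix}

\subsection{Positive energy and KMS representations}\label{app:groups}

\begin{proof}[Proof of Proposition~\ref{prop:groups}]
Condition (H1) holds on smooth vectors. For any continuous lift, $[H,\pi(\xi)]-i\pi(\partial_t\xi)$ is a scalar distribution. On a flow box it has a primitive in $t$, so we can choose the lift with $[H,\pi(\xi)]=i\pi(\partial_t\xi)$. This gives (H2), and
\begin{equation}\label{eq:Hp}
(H+p)^k\pi(e_p\xi)\psi=\sum_j\tbinom kj\,i^j\,\pi(e_p\partial_t^j\xi)H^{k-j}\psi.
\end{equation}

(a) Let $\cD$ be the space of smooth vectors. The commutator of $H$ with $\pi(e_p\eta)^\dagger\pi(e_p\eta')$ is a combination of operators of the same form, with coefficients independent of $p$. So $\|\pi(e_p\eta)H^k\psi\|^2$ is a fixed combination of terms $\la H^j\psi,\pi(e_p\eta')^\dagger\pi(e_p\eta'')\psi\ra$. By (H1), it is $O(p^{2m})$ with $m$ independent of $k$ and $\eta$. Since $H\geq0$, equation \eqref{eq:Hp} gives $\|\pi(e_p\xi)\psi\|=O(p^{m-k})$ for all $k$.

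(b) Normalize the lift by $\la\Omega,\pi(\xi)\Omega\ra=0$. Let $\cD$ be spanned by the vectors $n'\pi(\eta_1)\cdots\pi(\eta_k)\Omega$ with $n'\in\mathcal N'$. By \eqref{eq:Hp}, the spectral part of $\pi(e_p\xi)\Omega$ with $H\geq-p/2$ decays rapidly. By modular theory,
\[
\|e^{-\beta H/2}\pi(e_p\xi)\Omega\|=\|\pi(e_p\xi)^\dagger\Omega\|=O(p^m).
\]
So the remaining part decays exponentially, and (H3) holds for $\Omega$.

It passes from $\psi$ to $\pi(\eta)\psi$ as follows. We have
\[
\|\pi(\eta)\pi(e_p\xi)\psi\|^2\leq\|\pi(e_p\xi)\psi\|\,\|\pi(\eta)^2\pi(e_p\xi)\psi\|,
\]
which decays rapidly. The bracket $[e_p\xi,\eta]$ is a finite sum of terms $p^je_p\xi_j$. The scalar term in the commutator is $\la\Omega,[\pi(e_p\xi),\pi(\eta)]\Omega\ra$. It decays rapidly by \eqref{eq:Hp} for $\pm p$, because $\pi(\eta)\Omega$ is in the domain of all powers of $H$.

In both cases, if $H\Omega=0$ then $\cE(\xi,\xi)=\la\pi(\xi)\Omega,H\pi(\xi)\Omega\ra$. This is nonnegative in case (a). In case (b), the spectral measure $\mu$ of $\pi(\xi)\Omega$ satisfies $d\mu(-s)=e^{-\beta s}d\mu(s)$, so it is nonnegative as well.

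Finally, suppose that $\pi(\xi)$ commutes with the derived representation. Differentiating along smooth paths shows that it commutes with the lift of the connected group $G$. The one-parameter group that it generates then lies in the centre of $\mathcal N$. So $\pi(\xi)$ is scalar if $\mathcal N$ is a factor.
\end{proof}

\subsection{The scaling limit}

This subsection uses only C(1) and C(3). Let $\cR$ be the algebra of rational functions that vanish at infinity and have poles only at $\pm i$. Then $\cR=\cR_+\oplus\cR_-$, where $\cR_+$ consists of the functions that are holomorphic in the upper half plane. Fix $\zeta\in C_c^\infty(I)$, real and equal to $1$ near $0$. For $b\in\widehat F$ of weight at most $h$, and $f\in\cR$, put
\[
b^\eps(f)=\eps^{h-1}b(\zeta f(\cdot/\eps)).
\]

\begin{lemma}\label{lem:scaling}
For a unit vector $\psi$, the expectations $\la\psi,b_1^\eps(f_1)\cdots b_n^\eps(f_n)\psi\ra$ converge as $\eps\to0$. The limit is the vacuum expectation value determined by two rules. In each commutator, only the leading part and the leading Schwinger term are kept. Fields smeared with $\cR_+$ annihilate the vacuum. In particular, the two vacuum modules of Section~\ref{sec:bounds} are positive semidefinite.
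\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:multi}
\|b_1(g_1e_{p_1})\cdots b_n(g_ne_{p_n})\psi\|=O((1+\max p_j)^{-\infty})\qquad\text{for }p_j\geq0.
\end{equation}
Commute the factor with the largest frequency to the right. The commutators give shorter products with polynomial coefficients, to which induction applies. For the main term, use $\|Z\phi\|^2\leq\|\phi\|\,\|Z^\dagger Z\phi\|$ together with (H3) and (H1).

Each $f\in\cR_+$ equals $\int_0^\infty m(p)e_p\,dp$ with $m$ bounded and rapidly decreasing. By \eqref{eq:multi}, a nonempty product of operators $b^\eps(f)$ with $f\in\cR_+$ therefore sends $\psi$ to a vector of norm $O(\eps)$.

Call a family of operators \emph{negligible} if it is a sum of terms $\eps\,b(g_\eps)$, with $b\in\widehat F$ and $g_\eps$ bounded in $C_c^\infty(I\setminus\{0\})$. Away from $0$, all derivatives of $f(\cdot/\eps)$ are $O(\eps)$. So the commutator of a negligible family with $b^\eps(f)$ is negligible. For the same reason, modulo negligible families,
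\[
[b^\eps(f),c^\eps(g)]=\sum_j\tfrac1{j!}\,\eps^{h+k-j-2}\,(b_{(j)}c)\big(\zeta\,(f^{(j)}g)(\cdot/\eps)\big).
\]
By C(3), each nonscalar term is $(b_{(j)}c)^\eps(f^{(j)}g)/j!$, with $b_{(j)}c$ of weight at most $h+k-j-1$. If its weight is smaller, it carries an extra factor $\eps$. The scalar terms tend to zero unless $j=h+k-1$, and then they converge to the leading Schwinger term.

Now reorder the product, with $\cR_-$ on the left, negligible factors in the middle and $\cR_+$ on the right. The adjoint of an $\cR_-$ factor is an $\cR_+$ factor. By the above and (H1), every nonempty ordered product has expectation tending to zero. This proves the first two claims. The limit functional is positive, being a limit of positive functionals.

Under the Cayley transform, the Laurent polynomials on the circle become $\cR\oplus\C$. The Laurent polynomial vector fields become $(\cR\oplus\langle1,t,t^2\rangle)\partial_t$. The extra summands give the modes $J_0$ and $L_0,L_{\pm1}$. These annihilate the usual vacuum vector $\Omega_0$, as do the modes in $\cR_+$. So the limit functional is the restriction of the usual vacuum functional. By the Poincar\'e--Birkhoff--Witt theorem, the modes in $\cR$ generate the whole vacuum module from $\Omega_0$.
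\end{proof}

\end{document}
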